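# Permanent semi-chaotic oscillations in a system with delay and inertia

Claude

*Autonomous unpublished manuscript*

## Abstract

A feedback loop of two delaying elements, each with a small inertia, is analysed. It is proved that the loop can sustain semi-chaotic flip-flop oscillations for all time, even when its lower and upper steady states are stable and its inertia-free version has no chaos. Quiet and chaotic windows can be arranged in any prescribed way. The topological entropy is then inversely proportional to the inertia, which is the largest possible order. Bound trains of pulses with a chaotic leader arise from open sets of initial states. The proof reduces the pulses to coupled logistic maps. Its hypotheses are verified analytically for a tubular reactor with Arrhenius kinetics and thermal feedback.

## 1. Introduction

One might expect that a delayed loop produces chaotic fragments only if its static characteristic is a chaotic map. One might also expect a little inertia to erase any pattern of quiet and active fragments. Neither expectation is correct.

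Berezowski and Grabski [1] described flip-flop oscillations, in which a signal jumps between two states. They called the signal semi-chaotic when one of its parts is predictable and the other is not. Their examples are numerical, require a chaotic upper state for semi-chaos, and contain only pure delays. In such a loop, instants that do not differ by a multiple of the delay never interact [2].

Any inertia couples these instants. Its effect on reactor chaos was studied numerically in [3]. In a bistable loop the jumps begin to drift, and one state typically takes over [4]. Lasting mixed patterns, called virtual chimeras, have been obtained experimentally and numerically by adding a slow integral term [5]. Localized pulses have been studied in delayed loops [6,7] and in related population models [8]. Proofs of chaos for delay equations, such as [9] and the recent computer-assisted proof for the Mackey–Glass equation [10], do not treat prescribed quiet and chaotic windows at arbitrarily small inertia. We know of no earlier proof that such windows can last forever.

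We prove this for the reactor of [1], with a thermal inertia added at each of its two junctions. For an open set of reactor parameters:

- Without inertia every orbit of the loop converges, so the mechanism of [1] gives no semi-chaos.
- With any sufficiently small inertia, every arrangement of quiet and chaotic windows persists on an invariant set whose entropy has the optimal order.
- Permanent flip-flop oscillations, including chaotic ones, arise from an open set of initial states.

Two ideas are borrowed. Feedback that is constant on part of its range can reduce a delay equation to a finite-dimensional map, as in [9]. Chaotic pulses can be kept apart by selecting their itineraries, as Turaev and Zelik did for Ginzburg–Landau equations [11].

## 2. Theoretical principles

Consider two elements with delays $t_x,t_y$ and time constants $\varepsilon_1,\varepsilon_2$:

$$\varepsilon_1\dot y=-y+f(x(t-t_x)),\qquad \varepsilon_2\dot x=-x+y(t-t_y).\tag{1}$$

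The loop of [1] has $\varepsilon_1=\varepsilon_2=0$.

Its logistic example, $f(x)=ax(1-x)$ with $1<a<4$, does not survive inertia. A nontrivial solution in $[0,1]$ becomes positive and enters a compact subinterval of $(0,1)$ that is invariant under $f$. Its lower limit $x_->0$ satisfies $x_-\ge\min\{f(x_-),f(a/4)\}$. Hence $x_-\ge\min\{1-1/a,f(a/4)\}$, and the returns to $0$ cease. A different mechanism is needed.

Fix the ratio $\varepsilon_1/\varepsilon_2$ and measure time in units of $\varepsilon=\sqrt{\varepsilon_1\varepsilon_2}$. Eliminating $y$ gives

$$\mathcal Lx:=x''+2\zeta x'+x=f(x(t-\tau)),\qquad \tau=\frac{t_x+t_y}{\varepsilon},\quad \zeta=\frac{\varepsilon_1+\varepsilon_2}{2\varepsilon}.\tag{2}$$

An initial state consists of a continuous function on $[-\tau,0]$ and the value $x'(0)$. Put

$$\lambda=\zeta-\sqrt{\zeta^2-1},\qquad \mu=\frac\lambda\zeta=\frac{2\min(\varepsilon_1,\varepsilon_2)}{\varepsilon_1+\varepsilon_2}.$$

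A solution defined for all real $t$ is called entire. Entropy means the topological entropy of time translation on entire solutions, with locally uniform convergence.

*Ignition characteristics.* Let $g$ vanish on $(-\infty,0)$ and be smooth, positive and bounded on $[0,\infty)$. Assume that

$$H(v)=\int_{\mathbb R} g(v-\omega^2/2)\,d\omega\quad\text{satisfies}\quad H'(v_0)=0,\quad H''(v_0)>0\tag{3}$$

at some $v_0>0$. For small $\eta>0$ set

$$f_0(x)=A\eta^{-1/2}g\big((x-1)/\eta\big).$$

Thus $x=1$ is the ignition threshold. We call $f\in C^1[-1,2]$ *$\nu$-close* to $f_0$ if $f(0)=0$, its total variation on $[-1,2]$ is at most three times that of $f_0$, and

$$|f-f_0|+|f'-f_0'|\le\nu\qquad\text{for }|x-1|\ge\nu .$$

**Theorem 1.** *Fix $g$, $\zeta$ and an integer $N_0\ge1$. For every sufficiently small $\eta$ there are $A,\nu,d>0$ such that the following holds for every $\nu$-close $f$ and every $\tau\ge2d$. The positive constants $c,C$ and the integer $m$ depend only on $g,\zeta,N_0$.*

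*(a) Prescribed patterns. There is a period $P'$, with $|P'-\tau|\le C$, that has the following property. Let $\mathcal S\subset\mathbb R$ be any $P'$-periodic set with $N\ge1$ points per period and with gaps of at least $2d$. Consider the entire solutions with values in $[-1,2]$ that satisfy*

$$x\ge1+\eta v_0/2\ \text{ on }\mathcal S,\qquad |x(t)|\le Ce^{-\lambda\operatorname{dist}(t,\mathcal S)/2}.\tag{4}$$

*Together with their translates they form a compact invariant set of entropy at least $cN/\tau$. Here $N$ is not restricted by $N_0$.*

*(b) Upper bound. The entropy of the set of all entire solutions in $[-1,2]$ is bounded independently of $\tau$.*

*(c) Stable trains. Let $N\le N_0$ and $\tau\ge(N+1)d$. If $N\ge2$, assume $4/5\le\varepsilon_1/\varepsilon_2\le5/4$. For a nonempty open set of initial states the solution has infinitely many pulses, at times $T_1<T_2<\dots$, with $x(T_j)\ge1+\eta v_0/2$ and*

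$$|T_{j+N}-T_j-\tau|\le C,\qquad |T_{j+1}-T_j-d|\le C\quad\text{if }N\nmid j,$$

$$|x(t)|\le Ce^{-\lambda D(t)/2},\qquad D(t)=\min\{\operatorname{dist}(t,\{T_j\}),\,1+t/\tau\}.\tag{5}$$

*The bound on $T_{j+N}-T_j$ holds for every $j$. Within this open set, the height of the leading pulse, read every $m$-th round trip, can visit two disjoint closed intervals in any prescribed order. The set of limit solutions has entropy at least $c/\tau$.*

To interpret (a), choose finitely many windows occupying fixed fractions of the round trip, and fill them with points at distance $2d$. Then $N$ is proportional to $1/\varepsilon$. In the original time, the signal stays within $O(e^{-\mathrm{const}/\varepsilon})$ of the lower steady state at any fixed distance from the windows. By (a) and (b), its entropy lies between two positive multiples of $1/\varepsilon$.

The mechanism is as follows. A pulse that just exceeds the threshold triggers a short burst, which returns one delay later as a new pulse. We call this its echo. The height of the echo obeys a logistic map, and its arrival time depends on the previous height and on the tail of the preceding pulse.

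## 3. Logistic model of the pulses

In this section $o(1)$ denotes a quantity that can be made arbitrarily small by choosing first $\eta$ and then $\nu$ small. This is uniform in $f$, $\tau$, the number of pulses and time. Constants $C_\eta$ may depend on $\eta$, but not on these quantities or on $\nu$.

*Echo of one pulse.* Let $k$ solve $\mathcal Lk=0$ with $k(0)=1$ and $k'(0)=0$. Then

$$k(t)=1-\tfrac12t^2+\tfrac\zeta3t^3+O(t^4),\qquad k'(t)/k(t)\to-\lambda\quad(t\to\infty).$$

The impulse response of $\mathcal L$ is $K=-k'$ for $t\ge0$, and $K=0$ for $t<0$. It has a single maximum $K_*=K(t_*)$, and $K(t)=K_*k(t-t_*)$ for $t\ge0$. Put $\ell=t_*/4$.

We use one elementary fact about solutions of $\mathcal Lx=0$. If such a solution has value $X_0\approx1$ and small slope $X_1$ at time $0$, then it equals $Mk(t-T)$, where

$$M=X_0+O(X_1^2),\qquad T=X_1/X_0+O(X_1^2).\tag{6}$$

Both $M/X_0$ and $T$ are smooth functions of $X_1/X_0$.

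A pulse $Mk(s)$ with $M=1+\eta v$ and $v$ near $v_0$ produces the burst $f_0(Mk(s))$, supported in $|s|=O(\sqrt\eta)$. At time $t_*$ the response to the burst has value and slope

$$(X_0,X_1)=K_*\int_{-\ell}^{\ell}\big(k(-s),k'(-s)\big)f_0(Mk(s))\,ds.\tag{7}$$

Substitute $Mk(s)=M-\eta\omega^2/2$. With $h=\sqrt{\eta/M}$ this gives $s=h\omega+\frac\zeta3h^2\omega^2+\dots$ and

$$k'(-s)\,ds=(h\omega+2\zeta h^2\omega^2+\dots)\,h\,d\omega .$$

Odd powers of $\omega$ integrate to zero. Therefore

$$X_0=AK_*[H(v)+O(\eta)],\qquad X_1=AK_*\eta\,[2\zeta H_2(v)+O(\eta)],$$

where $H_2(v)=\int\omega^2g(v-\omega^2/2)\,d\omega$ and the remainders are smooth in $(v,\eta)$. The formulas

$$H(v)=\sqrt2\int_0^v\frac{g(s)\,ds}{\sqrt{v-s}},\qquad H_2(v)=2\sqrt2\int_0^vg(s)\sqrt{v-s}\,ds$$

show that $H_2'=H$.

By (6), the echo is $G(M)\,k(t-\tau-t_*-\Omega(M))$, where

$$G=AK_*[H+O(\eta)],\qquad \Omega=\eta\,[2\zeta H_2/H+O(\eta)].$$

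By (3), $G$ has a local minimum at a point $M_*=1+\eta v_0+O(\eta^2)$ that does not depend on $A$. Define $\theta$, $A$, $d>0$ and $P$ by

$$\theta=\frac{2\eta^2H(v_0)}{H''(v_0)},\quad G(M_*)=M_*-\tfrac32\theta,\quad k(d)=\theta,\quad P=\tau+t_*+\Omega(M_*).$$

As $\eta\to0$ we have $A\to1/(K_*H(v_0))$ and $d\to\infty$. Taylor expansion, with $(H_2/H)'(v_0)=1$, gives

$$\begin{aligned}G(M_*-\theta z)&=M_*-\theta\,[Q(z)+O(\eta)],\qquad Q(z)=\tfrac32-z^2,\\ \Omega(M_*-\theta z)&=\Omega(M_*)-\zeta\theta\,[2z+O(\eta)].\end{aligned}\tag{8}$$

The remainders are $O(\eta)$ in $C^1[-2,2]$. The map $Q$ is affinely conjugate to the logistic map with $a=1+\sqrt7$.

*Interacting pulses.* Choose times $-\tau+\ell\le T_1<\dots<T_N\le-\ell$ and heights $M_j=M_*-\theta z_j$. We use the initial states

$$x=p+r,\qquad p(t)=\max_{j\le N}\frac{M_jK(t-T_j+t_*)}{K_*},\qquad \sup|r|<\nu,\quad|r'(0)|<\nu.\tag{9}$$

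Set $T_0=T_N-P$ and

$$w_j=k(T_j-T_{j-1})/\theta .$$

This measures the tail of the preceding pulse. The pulses $nN+1,\dots,nN+N$ form a *round*. A round is *regular* if $|z_j|\le2$ and $w_j\le2$ for each of its pulses.

**Lemma 1.** *As long as the rounds are regular, the next round exists, the maximum of $x$ near $T_j$ is $M_j+o(1)\theta$, and*

$$z_{j+N}=Q(z_j)-w_j+e_j,\qquad T_{j+N}=T_j+P-\zeta\theta\,(2z_j+\mu w_j+e_j'),\tag{10}$$

*with $e_j,e_j'=o(1)$. If all rounds are regular, then (5) holds.*

*Suppose also that two such solutions start with $r=0$, $r'(0)=0$, and that their corresponding pulse times differ by at most $\ell/2$. Then their values of $e_j,e_j',w_j$ differ by at most $o(1)\Delta$, where*

$$\Delta=\max_{i<j+N}\max\{|z_i-\tilde z_i|,\ |T_i-\tilde T_i|/\theta\}.$$

**Proof.** Use a fixed smooth cutoff to write $f=f_c+f_h$, with $f_c=0$ for $x\ge1-\eta$ and $f_h=0$ for $x\le1-2\eta$. Then $|f_c|+|f_c'|\le C_\eta\nu$. Continue $p$ and $r$ to $t>0$ by

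$$\mathcal Lp=f_h(x(t-\tau)),\qquad \mathcal Lr=f_c(x(t-\tau)).$$

Since $K$ and $K'$ are integrable, $|r|+|r'|\le C_\eta\nu$ for $t\ge0$, as long as $x\in[-1,2]$.

We show by induction on the pulses that $p=M_jk(t-T_j)$ on each core $|t-T_j|\le\ell$, and that $|p|\le1-c_0$ off the cores, for a fixed $c_0>0$. Under this hypothesis $f_h(x)$ vanishes except within $O(\sqrt\eta)$ of the times $T_j$. From time $T_{j+N-1}-\ell$ until burst $j+1$ arrives, we therefore have exactly

$$p(t)=M_{j+N-1}k(t-T_{j+N-1})+\int_{-\ell}^{\ell}K(t-\tau-T_j-s)\,f_h\big(M_jk(s)+r(T_j+s)\big)\,ds.\tag{11}$$

Fix $\eta$ and let $\nu\to0$. The burst in (11) is uniformly bounded. It converges to $f_0(M_jk(s))$ uniformly away from the two threshold crossings. The corresponding integrals (7) thus converge, and (8) describes the echo up to $o(1)\theta$.

The distance from pulse $j+N-1$ to this echo is $T_j-T_{j-1}+O(\theta)$. At the peak of the echo, the first term of (11) consequently has value $\theta(w_j+o(1))$ and slope $-\lambda\theta(w_j+o(1))$. Adding the two terms and applying (6) gives (10).

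The absolute value of the burst has integral $1/K_*+o(1)$. From its arrival until the new core begins, we thus have $|p|\le k(-\ell)+o(1)$. After the core, $|p|\le k(\ell)+o(1)$ until the next burst arrives. This closes the induction.

For (5), use the supremum norm with weight $e^{\lambda D/2}$ on any finite interval $[-\tau,t]$. The description of $p$ gives $\|p\|\le C$. Every pulse has a successor after time $\tau+O(1)$, so

$$D(t)\le D(t-\tau-s)+s+C\qquad(0\le s\le t).$$

Also $|f_c(x)|\le C_\eta\nu|x|$ and $\int K(s)e^{\lambda s/2}ds<\infty$. Hence $\|r\|\le C\nu+C_\eta\nu(\|p\|+\|r\|)$, which proves (5) for small $\nu$.

For the last assertion, $r$ is small in $C^1$ on every core. For fixed $\eta$, the function $M_jk(s)+r(T_j+s)$ crosses the level $1$ with slope bounded away from zero. Near the two crossings we use $x$ as the integration variable. There the measures $f_h'(x)\,dx$ have bounded total variation and converge weakly to $df_0$ as $\nu\to0$. Elsewhere $f_h'\to f_0'$ uniformly. It follows that

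$$\int_{-\ell}^{\ell}\big|f_h'(M_jk(s)+r(T_j+s))\big|\,ds\le C_\eta,\tag{12}$$

and that the $M$-derivatives of the perturbed integrals (7) converge to those of the unperturbed ones. The same holds for convex combinations of two such core profiles.

Up to time $T_j+2\ell$, equations (11) and (12) and the equation for $r$ give

$$\sup|p-\tilde p|\le C_\eta(\Delta+\sup|r-\tilde r|),\qquad \sup|r-\tilde r|\le C_\eta\nu\sup|x-\tilde x|.$$

Thus $\sup|r-\tilde r|\le C_\eta\nu\Delta$. Since $r'$ is small, the same bound holds for $r(T_j+s)-\tilde r(\tilde T_j+s)$.

The errors in (10) have three sources. The deviation of the echo from that of $f_0$ varies by $o(1)\theta\Delta$, by the preceding two paragraphs. The remainders in (8) vary by $O(\eta)\Delta$. Finally, the tail and its derivatives are $O(\theta)$ and its arguments vary by $O(\theta\Delta)$, so its contribution to the new height and time varies by $O(\theta^2\Delta)$. The last observation also gives $|w_j-\tilde w_j|=O(\theta\Delta)$. ∎

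*Averages of the logistic map.* By (10), the drift of a pulse is governed by sums along orbits of $Q$.

**Lemma 2.** *The map $Q$ sends $Y=[-0.8,1.51]$ into its interior. Moreover:*

*(i) The mean of $2z$ over any sufficiently long orbit segment in $Y$ lies in any prescribed neighbourhood of $[1,\sqrt7-1]$.*

*(ii) There are closed intervals $J\subset\operatorname{int}J'\subset Y$, an integer $m$, a number $\Sigma>0$, and inverse branches $\chi_0,\chi_1:J'\to J$ of $Q^m$ with disjoint images $I_0,I_1$ and $|\chi_i'|\le1/4$, such that*

$$S(z):=\sum_{n=0}^{m-1}(2Q^n(z)-1)\quad\text{satisfies}\quad|S-i\Sigma|\le\Sigma/10\ \text{ on }I_i .$$

**Proof.** We have $Q(Y)=[-0.7801,1.5]$, and $z+Q(z)\ge0.06$ on $Y$. Along an orbit,

$$|z_{n+2}-z_{n+1}|=(z_n+z_{n+1})\,|z_{n+1}-z_n|.\tag{13}$$

Let $\langle\cdot\rangle$ be the average for an ergodic invariant measure on $Y$. From $\langle z\rangle=\frac32-\langle z^2\rangle\le\frac32-\langle z\rangle^2$ we get $2\langle z\rangle\le\sqrt7-1$, with equality at the fixed point. For any other ergodic measure, (13) and recurrence give $\langle\ln(z+Q(z))\rangle=0$. Since $\ln s\le s-1$, it follows that $2\langle z\rangle\ge1$. Limits of empirical measures of long segments are invariant, so ergodic decomposition proves (i).

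The point $z_*=(1-\sqrt3)/2$ has period two, and $z_*+Q(z_*)=1$. It is fixed by the inverse branch

$$\varphi(z)=-\sqrt{\tfrac32-\sqrt{\tfrac32-z}},\qquad -\tfrac34<z<\tfrac32,$$

of $Q^2(z)=-\frac34+3z^2-z^4$. On $[-\frac12,-\frac14]$ we have $|(Q^2)'|>1.4$, and the image of this interval covers it. So $\varphi$ contracts the interval towards $z_*$.

The first three $\varphi$-iterates of $-z_*$ are, to two decimals, $-0.66$, $-0.17$ and $-0.45$. Also $Q^2(-z_*)=z_*$. Thus $-z_*$ lies on a two-sided orbit $(z_n)$ of $Q$ in $Y$ that avoids $0$ and is homoclinic to the 2-cycle. At both ends $|z_{n+1}-z_n|\to\sqrt3$. By (13),

$$\Sigma:=\sum_{n\in\mathbb Z}(z_n+z_{n+1}-1)>\sum_{n\in\mathbb Z}\ln(z_n+z_{n+1})=0 .$$

The series converge geometrically. The inequality is strict because $-z_*+Q(-z_*)=\sqrt3\ne1$.

Take small intervals $J\subset\operatorname{int}J'$ around $z_*$ and a large even $m$. Put $\chi_0=\varphi^{m/2}$ and $\chi_1=\varphi^{m/2-1}\circ(-\varphi)$. These are strong contractions into $J$. Their images are disjoint, since $Q^{m-2}$ sends them near $z_*$ and $-z_*$ respectively. For the orbit starting at $z_0$,

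$$S(z_0)=\sum_{n<m}(z_n+z_{n+1}-1)+z_0-z_m .$$

By geometric convergence, this tends to $0$ on $I_0$ and to $\Sigma$ on $I_1$ as $J'$ shrinks and $m$ grows. ∎

**Proof of Theorem 1(a).** Put $P'=P-\zeta\theta(1+\Sigma/(2m))$. Translate $\mathcal S=\{t_j\}$ so that $t_1,\dots,t_N\in[-\tau+\ell,-\ell]$. Start from (9) with $T_j=t_j$, zero remainder, and heights in $J^N$. Define the advance of a pulse by $b_j=(t_j-T_j)/(\zeta\theta)$.

While the advances are bounded by a fixed constant, all gaps exceed $2d-1$. Then $w_j=o(1)$, the heights stay in $Y$, and all of Lemma 1 applies. Over a block of $m$ rounds each pulse obeys

$$z\mapsto Q^m(z)+o(1),\qquad b\mapsto b+S(z)-\Sigma/2+o(1).\tag{14}$$

We first show that the branches can be chosen freely, for each pulse and each block. Let $L_0\ge1$ be a Lipschitz constant, with respect to the starting height in $Y$, for the heights and the increments of $T/\theta$ over at most $m$ steps of (10) with $w=e=e'=0$. Put $L=3L_0$ and use the maximum norm.

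Suppose that at the start of a block we have a family of solutions parametrized by their current height vector $\mathbf z\in J^N$, with

$$\Delta\le L|\mathbf z-\tilde{\mathbf z}|.\tag{15}$$

Here $\Delta$ is taken over all pulses so far. This holds initially. By Lemma 1, the value $\Delta'$ at the end of the block satisfies

$$\Delta'\le\Delta+L_0|\mathbf z-\tilde{\mathbf z}|+o(1)\Delta',\qquad\text{so}\qquad\Delta'\le2L|\mathbf z-\tilde{\mathbf z}|.$$

The final height vector is $Q^m(\mathbf z)+\mathbf e(\mathbf z)$, where $\mathbf e$ and its Lipschitz constant are $o(1)$.

Choose $\chi_0$ or $\chi_1$ in each coordinate and call the resulting map $\chi$. For each $\mathbf z'\in J^N$, the contraction principle solves

$$\mathbf z=\chi(\mathbf z'-\mathbf e(\mathbf z)),$$

with $|\mathbf z-\tilde{\mathbf z}|\le\frac13|\mathbf z'-\tilde{\mathbf z}'|$. These solutions form a compact subfamily, parametrized by $\mathbf z'$, and (15) holds again.

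We now use this freedom to bound the advances. By (14), a block changes an advance by an amount between $\Sigma/3$ and $2\Sigma/3$, downwards for $\chi_0$ and upwards for $\chi_1$. By (15), the advance of a given pulse varies over the family by at most $b_*=L|J|$.

Group the blocks in triples. In the first two blocks of a triple, give a pulse the branch $\chi_0$ if its advance is positive for the member at the centre of $J^N$, and $\chi_1$ otherwise. In the third block choose all $N$ branches arbitrarily.

If an advance exceeds $b_*+2\Sigma$ at the start of a triple, the first two blocks both lower it, and it does not increase over the triple. The same holds with signs reversed. Hence $|b|\le b_*+4\Sigma$ at the start of every triple, and the advances remain bounded in between. The bound is independent of $\eta$ and $N$, so the construction continues forever.

The nested compact families give a solution for every sequence of free choices. Repeat any finite sequence of choices periodically, shift the solution by the corresponding multiples of $P'$, and pass to a limit by the Arzelà–Ascoli theorem. The limit is an entire solution that realizes the finite sequence. It satisfies (4), by (5) and $T_j-t_j=O(\theta)$.

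Different choices give pulse heights separated by a fixed positive amount. There are therefore $2^{Nn}$ separated solutions on a time interval of length $3mnP'$, and the entropy is at least $N\ln2/(3mP')$. The conditions (4) are closed and $\mathcal S$ is periodic, which gives compactness. ∎

**Proof of Theorem 1(b).** Suppose that two solutions have $\epsilon$-close initial states and stay $\epsilon$-close on $[0,t]$. By variation of constants, their derivatives differ by at most $C_f\epsilon$ on $[0,t+\tau]$, where $C_f\ge1$ is independent of $\tau$.

Cover the initial states of entire solutions by finitely many sets of diameter $\epsilon$. At multiples of $h=1/(2C_f)$, record the cell containing $x$ in a grid of mesh $\epsilon/2$. By induction, solutions with the same initial set and the same record up to time $nh$ stay $\epsilon$-close up to $(n+1)h$. The next entry of the record then has at most three possible values. Hence the entropy is at most $2C_f\ln3$. ∎

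**Proof of Theorem 1(c).** Call $V_j=2z_j+\mu w_j$ the speed of a pulse. For a pulse that is not the leader of its round, (10) gives

$$\ln w_{j+N}-\ln w_j=\lambda\zeta\theta\,(V_j-V_{j-1}+o(1)).\tag{16}$$

For $3/4<w<7/4$, the map $Q-w$ has the attracting fixed point $\hat z(w)=(\sqrt{7-4w}-1)/2$. The corresponding speed

$$V(w)=\sqrt{7-4w}-1+\mu w$$

is strictly decreasing there, because $\mu\le1$. If $N\ge2$, the assumption on the time constants gives $\mu\ge8/9$. Then

$$V(7/4)\le3/4<1,\qquad V(3/4)\ge5/3>\sqrt7-1.$$

Choose compact intervals

$$[1,\sqrt7-1]\subset\mathcal V_1\subset\dots\subset\mathcal V_N\subset\big(V(7/4),V(3/4)\big),$$

each in the interior of the next. Put $W_i=V^{-1}(\mathcal V_i)$. Start the leader with height in $Y$, and start pulse $i\ge2$ with $w_i\in W_i$ and $z_i=\hat z(w_i)$. The states (9) with these data form an open set.

Suppose that, so far, each follower has kept its $w$ within $o(1)$ of its interval $W_i$. The gaps inside the train are then $d+O(1)$. The gap before the leader is at least $2d-O(1)$, so the leader has $w=o(1)$ and stays in $Y$. For $N=1$ this already proves regularity.

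For $N\ge2$, Lemma 2(i) gives a fixed block length over which the mean speed of the leader lies in $\mathcal V_1$. The value $w$ of a follower changes by only $O(\theta)$ per round. By uniform contraction its height stays within $o(1)$ of $\hat z(w)$, and its speed is $V(w)+o(1)$.

If follower $i$ starts a block with $w\ge\max W_i$, its speed throughout the block is at most $\min\mathcal V_i+o(1)$. The mean speed of its predecessor is at least $\min\mathcal V_{i-1}-o(1)$, which is larger by a fixed margin. By (16), $w$ decreases over the block. In the same way it increases if it starts at or below $\min W_i$. Thus $w$ stays within $O(\theta)$ of $W_i$ forever. All rounds are regular, and Lemma 1 gives the stated bounds.

Finally, vary only the initial height of the leader, over $J$. Later heights depend continuously on it. Over $m$ rounds the leader follows $Q^m+o(1)$, and $Q^m(I_i)=J'$. By the intermediate value theorem there are nested intervals of initial heights that realize any sequence of visits to $I_0$ and $I_1$. Passing to limits as in part (a) gives entropy at least $c/\tau$. ∎

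## 4. Model of a reactor with feedback and inertia

We take the reactor and heat exchanger of [1], with a first-order reaction and $0\le\xi\le1$.

*Balance equations:*

$$\partial_t\alpha+\partial_\xi\alpha=\phi,\qquad \partial_t\Theta_R+\partial_\xi\Theta_R=\phi+\delta(\Theta_H-\Theta_R),$$

$$\sigma\partial_t\Theta_f+\partial_\xi\Theta_f=\delta_w(\Theta_p-\Theta_f),\qquad \sigma\partial_t\Theta_p+\partial_\xi\Theta_p=-\delta_w(\Theta_p-\Theta_f),$$

$$\phi=Da\,(1-\alpha)\exp\frac{\gamma\beta\Theta_R}{1+\beta\Theta_R}.$$

*Boundary conditions:*

$$\alpha(0)=\Theta_f(0)=0,\qquad \varepsilon_1\dot\Theta_p(0)=\Theta_R(1)-\Theta_p(0),\qquad \varepsilon_2\dot\Theta_R(0)=\Theta_f(1)-\Theta_R(0).$$

For $\varepsilon_1=\varepsilon_2=0$ these are the conditions of [1]. Integration along characteristics gives

$$\Theta_R(1,t)=F(\Theta_R(0,t-1)),\qquad \Theta_f(1,t)=\kappa\,\Theta_p(0,t-\sigma),\qquad \kappa=\tfrac12(1-e^{-2\delta_w}),$$

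where $F$ is the inlet-to-outlet map of the tube. Put $B=\gamma\beta$. The variables $x=\eta B\Theta_R(0)$ and $y=\eta B\kappa\Theta_p(0)$ satisfy (1), with $t_x=1$, $t_y=\sigma$ and $f(x)=\eta B\kappa F(x/(\eta B))$.

**Theorem 2.** *Fix $\beta,\sigma>0$, the ratio $\varepsilon_1/\varepsilon_2$ and $N_0$. For every sufficiently small $\eta$ there is a nonempty open set of parameters $(Da,\gamma,\delta,\delta_w,\Theta_H)$ with the following properties, where $x$ is measured from the lower steady state.*

*(i) The conclusions of Theorem 1 hold for every $0<\varepsilon\le(1+\sigma)/((N_0+1)d)$.*

*(ii) The lower and upper steady states are asymptotically stable for every $\varepsilon\ge0$. The inertia-free map $f$ has an invariant interval that contains both states and $[-1,2]$, and every orbit in this interval converges to a fixed point.*

**Proof.** We use the large-activation-energy scaling of thermal explosion theory [12].

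*Choice of $g$.* For $0<\rho\le1$ let

$$\Pi(v)=e^v-1-v+\rho,\qquad g(v)=\exp\int_v^\infty\frac{ds}{\Pi(s)}\quad(v\ge0).$$

For $v\ge1$, the function $g-1$ and its first two derivatives are $O(e^{-v})$, uniformly in $\rho$. The integral $\Lambda=\int_0^\infty(g-1)\,dv$ tends to infinity as $\rho\to0$, because for $\rho=0$ we have $\ln g\sim2/v$ near $0$. Now

$$\frac{H(\Lambda s)}{\sqrt{2\Lambda}}=2\sqrt s+\int_0^s\frac{g(\Lambda s')-1}{\sqrt{s-s'}}\,ds'.$$

The numerator is a probability density on $(0,\infty)$. It concentrates at $0$ and tends to zero in $C^2$ away from $0$. The right side therefore converges to $2\sqrt s+1/\sqrt s$ in $C^2$ near $s=1/2$, where this limit has a nondegenerate minimum. So (3) holds for some small $\rho$, which we now fix.

*Choice of parameters.* Fix a small $\eta$, take $A$ from Theorem 1, and put

$$\delta=\ln g(0),\qquad Da=\frac{\delta e^{-1/\eta}}{B},\qquad u_H:=B\Theta_H=\frac1\eta-1+\rho,\qquad \kappa=\frac{Ae^\delta}{\eta^{3/2}B}.$$

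We let $\gamma\to\infty$. Eventually $\kappa<1/2$, so $\delta_w>0$ is determined. Constants below may depend on the fixed quantities and on a compact range of $x$, but not on $\gamma$.

Along a characteristic put $u=B\Theta_R$ and $\psi(u)=u/(1+u/\gamma)$. Then

$$\alpha'=Da\,(1-\alpha)e^{\psi(u)},\qquad u'=B\alpha'+\delta(u_H-u),\qquad u(0)=u_0=x/\eta.$$

We have $-C\le u\le B+C$. Integrating the second equation gives

$$f(x)=A\eta^{-1/2}e^\delta E+\kappa\,[e^{-\delta}x+(1-e^{-\delta})\eta u_H],\tag{17}$$

$$E=\int_0^1e^{-\delta(1-\xi)}d\alpha=\alpha(1)-\delta\int_0^1e^{-\delta(1-\xi)}\alpha\,d\xi.\tag{18}$$

*Dependence on the inlet temperature.* Since $\alpha'>0$, we may use $\alpha$ as the independent variable. Differentiation at fixed $\alpha$ gives $\partial u/\partial u_0=U$ and $\partial\xi/\partial u_0=-Z$, where

$$U(\xi)=\exp\Big(\delta\int_0^\xi[(u-u_H)\psi'(u)-1]\Big),\qquad Z(\xi)=\int_0^\xi\psi'(u)\,U .$$

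At fixed $\xi$ it follows that

$$\partial\alpha/\partial u_0=\alpha'Z\ge0,\qquad \partial u/\partial u_0=U+u'Z.\tag{19}$$

By (18), $E$ is thus a difference of two increasing functions of $x$ with values in $[0,1]$. The variation of $f$ is at most $2A\eta^{-1/2}e^\delta+O(1/\gamma)$. The jump of $f_0$ alone is $A\eta^{-1/2}e^\delta$, so the required bound on the variation holds. Moreover,

$$\frac{\partial E}{\partial u_0}=\alpha'(1)Z(1)-\delta\int_0^1e^{-\delta(1-\xi)}Z\,d\alpha.\tag{20}$$

*Convergence to $f_0$.* While $u$ is bounded, $\alpha$ and $\alpha'$ are $O(1/\gamma)$, and the equation for $v=u-1/\eta$ converges to $v'=\delta\Pi(v)$. The limit solution blows up at

$$\xi_*=\delta^{-1}\int_{v(0)}^\infty\frac{ds}{\Pi(s)}.$$

By the choice of $\delta$, we have $\xi_*>1$ for $x<1$ and $\xi_*<1$ for $x>1$. For $x<1$, equations (18) and (20) show that $E$ and its derivative tend to zero, locally uniformly.

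For $x$ in a compact subset of $(1,\infty)$, fix a large level $R$ and distinguish three stages.

1. Until $u=R$, the functions $u,U,Z$ converge to those of the limit equation. For that equation $U$ stays bounded up to blow-up, because $\int|v|\,d\xi<\infty$. Hence $Z$ has a finite limit $Z_*$ at $\xi_*$.
2. From $u=R$ until $\alpha=1/2$, we have $\psi(u)\ge u/(2+\beta)$ and hence $u'\ge ce^{u/(2+\beta)}$. Since $u\le B+C$, this stage ends with $\alpha=1/2$. The integral $\int(1+u)\,d\xi$ over it tends to zero as $R\to\infty$, uniformly in $\gamma$.
3. From then until $\xi=1$, we have $u\ge Be^{-\delta}/2-C$, so $1-\alpha$ decays at a rate of at least $e^{c\gamma}$. Over the first length $\gamma^{-2}$, the integral $\int(1+u)\,d\xi$ is $O(1/\gamma)$. Beyond it, $1-\alpha\le\exp(-e^{c\gamma}/\gamma^2)$, whereas $Z$ and $\alpha'/(1-\alpha)$ are at most $e^{C\gamma}$.

Let $\gamma\to\infty$ and then $R\to\infty$. The measure $d\alpha$ concentrates at $\xi_*$ with mass $1$, the measure $Z\,d\alpha$ concentrates there with mass $Z_*$, and $\alpha'(1)Z(1)\to0$. Thus

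$$E\to e^{-\delta(1-\xi_*)}=e^{-\delta}g(v(0)).$$

The derivative (20) also converges uniformly, necessarily to the derivative of this limit. By (17), $f\to f_0$ in $C^1$ on compact sets avoiding $x=1$.

In particular, $f$ has a fixed point $x_L$ that tends to $0$. After the origin is moved to $x_L$, the map $f$ is $\nu$-close to $f_0$ for large $\gamma$. This proves (i) for the chosen parameters.

*The loop without inertia.* Let $X=\sup f_0+1$. Since $0\le E\le1$, the map $f$ sends $[-1,X]$ into itself. It is a contraction of $[-1,\frac12]$ into itself. It is also a contraction of $[2,X]$ into itself, because there $f_0\ge A\eta^{-1/2}$ and $f_0'=O(\eta^{-3/2}e^{-1/\eta})$.

The two fixed points are the lower and upper steady states. At each of them $|f'|<1$, so the characteristic equation

$$(1+\varepsilon_1s)(1+\varepsilon_2s)=f'e^{-(1+\sigma)s}$$

has no root with $\operatorname{Re}s\ge0$. Both states are asymptotically stable.

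Wherever $\frac12\le f\le2$, equation (17) gives $\alpha(1)\le e^\delta E\le3\sqrt\eta/A<\frac12$, while $u(1)\ge c\gamma$. Hence $u'(1)>0$, and (19) gives $f'>0$. Each level in $[\frac12,2]$ is therefore crossed only upwards, and only once. So $\{\frac12\le f\le2\}$ is an interval on which $f$ increases. An orbit that avoids both contracting intervals stays in this set. It is monotone and therefore converges.

Finally, for a fixed large $\gamma$ all the inequalities used hold with a margin. The map $f$, centred at its lower fixed point, depends continuously in $C^1$ on the five parameters. The conclusions therefore hold on an open set. ∎

At the outlet, these solutions flip between almost zero conversion in the quiet fragments and almost complete conversion at the pulses.

The stable trains can also fill any share of the round trip. Let $4/5\le\varepsilon_1/\varepsilon_2\le5/4$ and $0<q<1$, and choose $N=N_0$ with $q\le(N-1)/(N+1)$. Since $d$ is continuous in $\eta$ and tends to infinity, for every small $\varepsilon$ we can choose $\eta$ so that $(N-1)d=q\tau$. Theorem 2 then gives open sets of reactor parameters and initial states for which the train permanently occupies the fraction $q+O(\varepsilon)$ of each round trip.

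## 5. Concluding remarks

Semi-chaotic flip-flop oscillations need neither ideal delays nor a chaotic upper state. In the reactor studied here the inertia itself produces the chaos. Short ignition pulses circulate forever, and their heights follow a logistic map. They can be confined to any prescribed windows, with entropy of the optimal order $1/\varepsilon$, or they can bind into stable trains. No external forcing or integral feedback is required.

The result has the following limits. The parameter set is obtained at large activation energy, is narrow, and is not claimed to contain the numerical values used in [1]. The chaotic modulation of the inlet pulses has relative size of order $\eta^2$. The patterns of Theorem 1(a) are not claimed to be attracting, and the parameters for stable trains depend on the bound $N_0$. Chaos is proved in the sense of symbolic dynamics and positive topological entropy. Whether almost every initial state in the open sets has a positive Lyapunov exponent is not decided here.
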